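\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{known}{Theorem}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\lipnorm}[1]{\|#1\|_{\textup{Lip}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\fcal}{\mathcal{F}}
\newcommand{\qcal}{\mathcal{Q}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1.}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cov}{Cov}

\title[Recurrence and the iterated logarithm]{Strong Borel--Cantelli
lemmas for recurrence with iterated logarithm error terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
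\subjclass[2020]{37B20 (Primary); 37A25, 37D20, 60F15 (Secondary)}
\keywords{Strong Borel--Cantelli, recurrence, exponential mixing, law
of the iterated logarithm}

\begin{document}

\begin{abstract}
Let $T$ be a Lipschitz map, possibly with mild singularities, that
mixes Lipschitz observables exponentially fast with respect to a
Frostman measure $\mu$ with thin annuli. For any sequence of small
balls $B_k(x)$ around $x$, of prescribed radii or prescribed measures,
we prove that almost everywhere
\[
  \sum_{k=1}^n \one_{B_k(x)}(T^kx)
  = \Phi + O\bigl(\Phi^{1/2}(\log\log\Phi)^{\kappa}\bigr),
  \qquad \Phi=\sum_{k=1}^n\mu(B_k(x)).
\]
No multiple mixing, short return time estimate or rate of decay of the
balls is assumed. The exponent $\kappa$ depends on the system, and we
show that it has to. For Gibbs measures of Axiom~A surface
diffeomorphisms, and for volume-preserving Anosov diffeomorphisms in
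any dimension, we obtain the law of the iterated logarithm with its
exact constant.
\end{abstract}

\maketitle

\section{Introduction}

By the Poincar\'e Recurrence Theorem, almost every orbit of a
probability-preserving map $T$ of a separable metric space $(X,d)$
comes back arbitrarily close to its starting point. Boshernitzan
\cite{Boshernitzan} supplied a rate: if the $\alpha$-dimensional
Hausdorff measure of $X$ is $\sigma$-finite, then
$\liminf n^{1/\alpha}d(x,T^nx)<\infty$ almost everywhere. For chaotic
systems one hopes to count the close returns. Given an invariant
probability measure $\mu$ and open balls $B_k(x)=B(x,r_k(x))$, put
\[
  N(n,x)=\sum_{k=1}^n\one_{B_k(x)}(T^kx),\qquad
  \Phi(n,x)=\sum_{k=1}^n\mu(B_k(x)).
\]
One usually prescribes either the radii $r_k$ or the measures
$M_k=\mu(B_k(x))$. In the second case we write $\Phi(n)$ for
$\Phi(n,x)$.

Criteria for $N(n,x)\to\infty$ are found in \cite{DFL,HLSW,KKP}, among
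other places. The finer statement $N\sim\Phi$ is called a strong
Borel--Cantelli lemma for recurrence. For slowly and regularly
decreasing $(M_k)$, it was proved by Persson \cite{Persson} for interval
maps and by Rodriguez Sponheimer \cite{ARS} for a class that includes
Axiom~A diffeomorphisms. More is known for expanding maps. He \cite{He}
treats absolutely continuous measures. Levesley, Li, Simmons and Velani
\cite{LLSV} obtain an error term for piecewise linear maps, and Huang,
Li and Velani \cite{HuLV} do so for Gibbs measures on self-conformal
sets. See \cite{HeLV} for a survey. The result closest to ours is the
following one from \cite{PRS}.

\begin{known}[Persson--Rodriguez Sponheimer]
Assume exponential $3$-fold decorrelation, the Frostman property and
thin annuli. Assume that the sets $E_k=\{x:T^kx\in B_k(x)\}$ satisfy
\begin{equation}\label{eq:srt}
  \mu(E_k\cap E_{k+l})\le C\mu(E_k)^{1+\delta}(\log k)^{L}
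  +\mu(E_k)\psi(l)
\end{equation}
with $\psi$ summable, and that $M_k\le C(\log k)^{-(2+L)/\delta}$. Then
$N=\Phi+O(\Phi^{1/2}(\log\Phi)^{3/2+\varepsilon})$ almost everywhere,
for every $\varepsilon>0$.
\end{known}

The short return time condition \eqref{eq:srt} is verified in
\cite{PRS} for certain interval maps with $|T'|\ge3$, and for
hyperbolic automorphisms of $\mathbb T^2$ with Lebesgue measure. A
condition of the same kind appears in the central limit theorem for
recurrence of \cite{ARS2}, where it is left unverified even for the cat
map with a general Gibbs measure.

In this paper we remove \eqref{eq:srt} and the decay condition, we
replace $3$-fold by ordinary decay of correlations, and we replace the
logarithm in the error term by an iterated logarithm. In exchange we
ask for a weak Lipschitz property of $T$, which holds in both
applications of \cite{PRS}. For maps that are merely measurable, we
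show separately that the theorem above holds without \eqref{eq:srt} for
every sequence $M_k\to0$, provided that $\Phi(n)$ grows at least as
fast as some iterate of the logarithm.

Here are two applications. The general statements are in
Section~\ref{sec:results}.

\begin{proposition}\label{prop:gibbs}
Let $(T,\mu)$ be one of the following.
\begin{enumerate}
\item A $C^2$ Axiom~A diffeomorphism of a closed surface, with the
  Gibbs measure of a H\"older potential on an infinite, topologically
  mixing basic set.
\item A volume-preserving $C^2$ Anosov diffeomorphism of a closed
  connected manifold, with the normalised volume.
\item An interval map with finitely many full smooth branches and
  $1<\inf|T'|\le\sup|T'|<\infty$, with the Gibbs measure of a H\"older
  potential.
\end{enumerate}
If $M_k\to0$ and $\sum M_k=\infty$, then for $\mu$-a.e.\ $x$ and both
choices of sign,
\[
  \limsup_{n\to\infty}\,
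  \pm\frac{N(n,x)-\Phi(n)}{\sqrt{2\Phi(n)\log\log\Phi(n)}}=1 .
\]
\end{proposition}

Below, an error term involving $\log\log\Phi$ is to be read as $O(1)$
if $\Phi$ stays bounded. Implied constants in almost everywhere
statements may depend on $x$.

\begin{proposition}\label{prop:smooth}
Let $T$ be a Lipschitz map of a closed connected Riemannian manifold,
preserving a probability measure $\mu$ with density in $L^p$ for some
$p>1$. Suppose that correlations of Lipschitz observables decay
exponentially. Then there is a $\kappa$ such that, for every sequence
of radii $r_k\ge0$ or of measures $M_k\in[0,1]$,
\[
  N(n,x)=\Phi(n,x)
  +O\bigl(\Phi(n,x)^{1/2}(\log\log\Phi(n,x))^{\kappa}\bigr)
\]
for $\mu$-a.e.\ $x$.
\end{proposition}

\begin{remark}\leavevmode
\begin{enumerate}
\item The sequences need not be monotone, and $\Phi$ may grow
  arbitrarily slowly. By comparison, the invariance principle for fixed
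  targets in \cite{ARS2} requires polynomially growing variance.
\item It is conjectured in \cite[Remark~1(5)]{PRS} that the bound
  $M_k\le C(\log k)^{-2}$ is unnecessary for hyperbolic automorphisms
  of $\mathbb T^2$. Proposition~\ref{prop:smooth} confirms this. By
  \cite{Lind}, it covers all ergodic toral automorphisms in all
  dimensions.
\item It is not known whether exponential mixing implies multiple
  exponential mixing in the smooth setting; see the discussion in
  \cite{AL}.
\end{enumerate}
\end{remark}

\subsection{Paper structure}

Section~\ref{sec:results} contains the assumptions, the theorems and
the lemmas on which they rest. The theorems are proved in
Section~\ref{sec:proofs} and the lemmas in Section~\ref{sec:lemmas}. In
Section~\ref{sec:applications} we show that the thin annuli assumption
is automatic on surfaces, and we deduce the two propositions.

\section{Results}\label{sec:results}

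\subsection{Setting and notation}

Throughout, $X$ is a compact subset of a closed connected Riemannian
manifold of dimension $D$, and $d$ is the Riemannian distance. The map
$T\colon X\to X$ is Borel and preserves a Borel probability measure
$\mu$. The Besicovitch covering theorem and the differentiation theorem
for $\mu$ hold in this setting \cite[\S\S2.8--2.9]{Federer}. The letters
$C$, $c$ and $\eta$ denote positive constants that may change from line
to line. Distances between probability laws are in total variation.

\begin{assumption}[Decay of correlations]\label{as:doc}
There are $C,\tau>0$ such that for all Lipschitz $\varphi,\psi$ and all
$n\ge0$,
\[
  |\cov(\varphi,\psi\circ T^n)|
  \le C\lipnorm{\varphi}\lipnorm{\psi}e^{-\tau n},
\]
where $\lipnorm{\cdot}$ is the supremum norm plus the Lipschitz
constant.
\end{assumption}

\begin{assumption}[Tempered expansion]\label{as:lip}
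There are $C,\tau>0$, an integer $\Lambda\ge1$ and Borel sets $X_n$
with $\mu(X\setminus X_n)\le Ce^{-\tau n}$ such that the following
holds. If $x,y\in X_n$ and $d(x,y)\le e^{-\Lambda n}$, then
$d(T^kx,T^ky)\le e^{-n}$ for $0\le k\le n$.
\end{assumption}

\begin{assumption}[Frostman property]\label{as:frostman}
There are $C,s>0$ such that $\mu(B(x,r))\le Cr^s$ for all $x$ and $r$.
\end{assumption}

\begin{assumption}[Thin annuli at typical centres]\label{as:annuli}
There are $\alpha,r_*>0$ such that for $\mu$-a.e.\ $y$,
\[
  h(y):=\sup_{0\le r\le r_*}\ \sup_{\varepsilon>0}\
  \varepsilon^{-\alpha}\mu\{z:|d(y,z)-r|\le\varepsilon\}<\infty .
\]
\end{assumption}

The last assumption is used only for the law of the iterated logarithm.

\begin{assumption}[Mixing coding]\label{as:coding}
The system is a factor, by a map $\pi$, of a stationary process
$\omega=(\omega_k)_{k\in\mathbb Z}$ on a finite alphabet. There are
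$C,\tau>0$ such that $d(\pi\omega,\pi\omega')\le Ce^{-\tau n}$ whenever
$\omega_k=\omega'_k$ for $|k|\le n$, and such that
$|\Prob(B\mid A)-\Prob(B)|\le Ce^{-\tau n}$ for all non-null
$A\in\sigma(\omega_k:k\le0)$ and all $B\in\sigma(\omega_k:k\ge n)$.
\end{assumption}

\begin{remark}\label{rem:lip}
Lipschitz maps satisfy Assumption~\ref{as:lip} with $X_n=X$. More
generally, let $\mathcal S$ be a set whose $\varepsilon$-neighbourhoods
have measure at most $C\varepsilon^c$, and suppose that
$d(Tx,Ty)\le Cd(x,y)$ whenever $d(x,y)<\dist(x,\mathcal S)$. Then we
may take $X_n=\{x:\dist(T^kx,\mathcal S)>e^{-n}\text{ for }0\le k<n\}$.

The Frostman and thin annuli assumptions of \cite{PRS} together amount
to $h$ being bounded on $X$.
\end{remark}

We call the radii \emph{admissible} if each $r_k\colon X\to[0,r_*]$ is
$1$-Lipschitz. Constant radii in $[0,r_*]$ are admissible. So are
\[
  r_k(x)=\min\bigl\{r_*,\ \inf\{r\geq 0:\mu(B(x,r))\ge M_k\}\bigr\}.
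\]
Under Assumption~\ref{as:annuli}, these satisfy $\mu(B_k(x))=M_k$
almost everywhere, as long as $M_k$ does not exceed the positive
constant $\inf_{x\in\supp\mu}\mu(B(x,r_*))$. Finitely many terms do not
affect our results, so every sequence $M_k\to0$ is covered. If $r_*$
exceeds the diameter of $X$, there is no restriction at all.

\subsection{Main results}

We start with a general deviation bound. Let $\zeta_k$ be
$\{0,1\}$-valued random variables with means $p_k$. For a finite set
$A$ of indices, write
\[
  p(A)=\sum_{k\in A}p_k,\qquad S_A=\sum_{k\in A}(\zeta_k-p_k),\qquad
  Z_A=\max_n|S_{A\cap(-\infty,n]}| .
\]
Let $K\ge2$ be an integer and let $H\ge3$. We call $(\zeta_k)$
\emph{$(K,H)$-decoupled} if
\begin{enumerate}
\item[(D1)] $|\cov(\zeta_j,\zeta_k)|\le H\max\{p_j,p_k\}e^{-|j-k|/H}$
  for all $j,k$;
\item[(D2)] for every real $n>0$, and all index sets $A,B$ of diameter
  at most $n$ with $\dist(A,B)\ge Kn$, the joint law of
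  $(\zeta_k)_{k\in A}$ and $(\zeta_k)_{k\in B}$ is within $He^{-n/H}$
  of the product of its two marginals.
\end{enumerate}
Condition (D2) concerns only two blocks, separated by a gap much longer
than either of them. This is all the independence that ordinary mixing
will give us.

\begin{theorem}[General Theorem]\label{thm:general}
There are $\gamma=\gamma(K)\in(0,1)$ and $C=C(K,H)$ with the following
property. If $(\zeta_k)$ is $(K,H)$-decoupled, $\phi=p(A)>0$ and
$\lambda\ge1$, then $\E S_A^2\le C\phi$ and
\[
  \E\bigl[Z_A^2\one_{\{Z_A>\lambda\}}\bigr]\le
  C\phi\bigl(e^{-(\lambda^2/\phi)^\gamma}+\lambda^{-\gamma}\bigr).
\]
\end{theorem}

From this we derive our main result.

\begin{theorem}\label{thm:dynamical}
Suppose that Assumptions~\ref{as:doc}--\ref{as:annuli} hold. There is a
$\kappa$, depending only on the system, such that for all admissible
radii and $\mu$-a.e.\ $x$,
\begin{equation}\label{eq:main}
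  N(n,x)=\Phi(n,x)
  +O\bigl(\Phi(n,x)^{1/2}(\log\log\Phi(n,x))^\kappa\bigr).
\end{equation}
In particular, for $\mu$-a.e.\ $x$, we have $T^kx\in B_k(x)$ infinitely
often if and only if $\sum_k\mu(B_k(x))=\infty$.
\end{theorem}

It is natural to ask whether $\kappa=1/2$ is admissible in
\eqref{eq:main}, as it is for independent events. The next two theorems
show that it is when there is a mixing coding, and that in general it
is not.

\begin{theorem}\label{thm:lil}
Suppose that Assumptions~\ref{as:doc}--\ref{as:coding} hold and that
the radii are admissible. Then \eqref{eq:main} holds with $\kappa=1/2$.
Moreover, for $\mu$-a.e.\ $x$ with $r_k(x)\to0$ and
$\Phi(n,x)\to\infty$,
\begin{equation}\label{eq:lil}
  \limsup_{n\to\infty}\,\pm
  \frac{N(n,x)-\Phi(n,x)}{\sqrt{2\Phi(n,x)\log\log\Phi(n,x)}}=1 .
\end{equation}
\end{theorem}

As in \cite{PRS}, \emph{$3$-fold decorrelation} means that there are
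$C,\tau>0$ and $\sigma\in(0,1]$ such that, for non-negative $\varphi_i$
with $\lipnorm{\varphi_i}\le1$, the integral
$\int\varphi_1\cdot\varphi_2\circ T^k\cdot\varphi_3\circ T^{k+l}\diff\mu$
is
\begin{itemize}
\item within $Ce^{-\tau\min\{k,l\}}$ of $\prod_i\int\varphi_i\diff\mu$
  for all $k,l\ge1$, and
\item within $Ce^{-\tau l}$ of
  $\int\varphi_1\cdot\varphi_2\circ T^k\diff\mu\int\varphi_3\diff\mu$
  for $k\le\sigma l$.
\end{itemize}

\begin{theorem}\label{thm:example}
For every $\kappa>0$ there is a measure $\mu$ on $\mathbb R/\mathbb Z$,
invariant under $Tx=10x$, with the following properties. It satisfies
Assumptions~\ref{as:doc}--\ref{as:annuli} and $3$-fold decorrelation.
For $r_k=1/4$ and $\mu$-a.e.\ $x$, we have $\Phi(n,x)=n/2$ and
\[
  \limsup_{n\to\infty}
  \frac{|N(n,x)-n/2|}{n^{1/2}(\log\log n)^\kappa}=\infty .
\]
\end{theorem}

Our last theorem uses only hypotheses that are already made in
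\cite{PRS}. Let $\log^*n$ be the number of times that the logarithm
must be applied to $n$ to reach a value at most $1$.

\begin{theorem}\label{thm:measurable}
Let $X$ be the whole manifold and let $T$ be measurable. Assume
$3$-fold decorrelation, and that $h$ is bounded on $X$. If $M_k\to0$
and $\Psi(n)=\Phi(n)+\log^*n$, then for all $\varepsilon>0$ and
$\mu$-a.e.\ $x$,
\[
  N(n,x)=\Phi(n)
  +O\bigl(\Psi(n)^{1/2}(\log\Psi(n))^{3/2+\varepsilon}\bigr).
\]
\end{theorem}

We do not know whether the term $\log^*n$ is needed here. Nor do we
know whether Assumption~\ref{as:annuli} holds for all Axiom~A Gibbs
measures when $D\ge3$.

\subsection{Lemmas}

The first lemma collects some covering estimates. We write
$Y^\varepsilon$ for the $\varepsilon$-neighbourhood of $Y\subset X^q$
in the maximum metric.

\begin{lemma}\label{lem:cover}
Under Assumptions~\ref{as:doc} and \ref{as:frostman}, the following
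hold for $0<\varepsilon\le1$.
\begin{enumerate}
\item[(i)] $\mu\{y:\mu(B(y,\varepsilon))\le t\}\le C\varepsilon^{-D}t$
  for all $t>0$.
\item[(ii)] For Borel $Y\subset X^2$,
  \[
    \mu\{x:(x,T^kx)\in Y\}\le
    C\mu^2(Y^{3\varepsilon})+C\varepsilon^{-3D-3}e^{-\tau k}.
  \]
  Under $3$-fold decorrelation, the same holds for $(x,T^kx,T^{k+l}x)$
  and $Y\subset X^3$, with $\mu^3$ and $e^{-\tau\min\{k,l\}}$ on the
  right.
\item[(iii)] For every $\beta>0$, the measure of
  $F_l=\{z:d(z,T^lz)\le2e^{-\beta l}\}$ decays exponentially in $l$.
\end{enumerate}
\end{lemma}

Next come partitions that let us freeze the centre of the ball.
Partitions are used for this purpose in \cite{CL,PRS}; ours also need
to be nested.

\begin{lemma}\label{lem:partition}
Under Assumptions~\ref{as:doc} and \ref{as:lip}, there are an integer
$K_0\geq 1$, successively finer finite partitions $\qcal_n$ of $X$ into
sets of diameter at most $e^{-n}$, and maps $z\mapsto[z]_n\in X$ that
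are constant on the cells of $\qcal_n$, such that
\begin{gather}
  d(T^kz,T^k[z]_n)\le e^{-n}\qquad(z\in X_n,\ 0\le k\le n),
  \label{eq:shadow}\\
  \sum_{P,P'\in\qcal_n}|\mu(P\cap T^{-m}P')-\mu(P)\mu(P')|\le Ce^{-n}
  \qquad(m\ge K_0n).\label{eq:beta}
\end{gather}
\end{lemma}

The following lemma takes the place of \eqref{eq:srt}. The idea of
controlling short returns near typical centres by a maximal function
goes back to Collet \cite{Collet}. Compare also the slowly recurrent
points of \cite{DFL}.

\begin{lemma}\label{lem:typical}
Suppose that Assumptions~\ref{as:doc}--\ref{as:annuli} hold, and let
$K=2K_0$. There are compact sets $G\subset\supp\mu$ of measure
arbitrarily close to $1$, each with a constant $H$, such that
\begin{enumerate}
\item[(i)] $h\le H$ on $G$;
\item[(ii)] for all $y\in G$ and all $\rho_k\in[0,r_*]$, the sequence
  $\one_{B(y,\rho_k)}\circ T^k$ on $(X,\mu)$ is $(K,H)$-decoupled;
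\item[(iii)] for each $l\ge1$, we have
  $\mu(B(y,r)\cap T^{-l}B(y,r))=o(\mu(B(y,r)))$ as $r\to0$, uniformly
  in $y\in G$.
\end{enumerate}
\end{lemma}

The last two lemmas are standard tools from probability.

\begin{lemma}\label{lem:coupling}
Let $(\fcal_i)$ be a filtration, let $\xi_i$ be $\fcal_i$-measurable
with values in a countable set, and let $\nu_i$ be an
$\fcal_{i-1}$-measurable random law on that set. Suppose that the
expected distances between $\nu_i$ and the law of $\xi_i$ given
$\fcal_{i-1}$ are summable. Adjoin independent uniform variables
$U_1,\dots,U_i$ to $\fcal_i$. Then there are $\fcal_i$-measurable
$\xi_i^*$, with law $\nu_i$ given $\fcal_{i-1}$, such that almost
surely $\xi_i^*=\xi_i$ for all large $i$.
\end{lemma}

\begin{lemma}[Freedman \cite{Freedman}, Stout \cite{Stout}]
\label{lem:martingale}
Let $\Sigma_n=\sum_{i\le n}Y_i$ be a sum of martingale differences, and
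let $V_n=\sum_{i\le n}\E[Y_i^2\mid\fcal_{i-1}]$.
\begin{enumerate}
\item[(i)] If $|Y_i|\le b$ for all $i$, then for $t,v>0$,
  \[
    \Prob(|\Sigma_n|\ge t\text{ and }V_n\le v\text{ for some }n)
    \le2e^{-t^2/(2v+2bt)}.
  \]
\item[(ii)] Suppose that almost surely $V_n\to\infty$ and
  $|Y_n|\le b_n$, where $b_n$ is $\fcal_{n-1}$-measurable and
  $b_n=o(\sqrt{V_n/\log\log V_n})$. Then almost surely
  $\limsup\Sigma_n/\sqrt{2V_n\log\log V_n}=1$.
\end{enumerate}
\end{lemma}

\section{Proof of Main Theorems}\label{sec:proofs}

\subsection{Proof of the general theorem}

If $S_A$ is large, then either one half of $A$ accounts for nearly all
of it, or two nearly independent unlikely events occur. This dichotomy
is modelled on the inequality of Hoffmann-J{\o}rgensen \cite{HJ} and on
the broad--narrow argument of Bourgain and Guth \cite{BG}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The bound $\E S_A^2\le Cp(A)$ follows by summing (D1).

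\step{Step 1: sets with $p(A)\le1$}
We claim that
\begin{equation}\label{eq:third}
  \E Z_A^3\le Cp(A)\qquad\text{if }p(A)\le1 .
\end{equation}
Call a triple $i<j<k$ \emph{unbalanced} if one of its two gaps is at
least $K$ times the other. Any $2K+2$ integers contain such a triple:
take a closest pair, together with the farthest point on a side of the
pair that has at least $K$ points. Let $N=\sum_{k\in A}\zeta_k$, and
let $U$ be the number of unbalanced triples in $\{k\in A:\zeta_k=1\}$.
Double counting gives $U\ge\binom N3/\binom{2K+2}3$ when $N\ge2K+2$.
Hence $N^3\le C(N+U)$.

Consider an unbalanced triple with diameter $l$ and largest mean $p$.
Label it so that $i,j$ is the close pair, and put $c=1/(4KH)$. Then
\[
  \E\zeta_i\zeta_j\zeta_k\le p_k\E\zeta_i\zeta_j+(H+1)pe^{-cl}.
\]
If $p\ge e^{-cl}$, this follows from (D2), where the error is at most
$He^{-2cl}$. If $p<e^{-cl}$, it follows from (D1) for the two extreme
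indices, which bounds the left side by $p^2+Hpe^{-l/H}$. Each index
lies in $O(l^2)$ triples of diameter $l$, so
$\E U\le p(A)\E N^2+Cp(A)\le Cp(A)$. Since $Z_A\le\max\{N,p(A)\}$, we
obtain \eqref{eq:third}. This proves the theorem for $\phi\le1$.

\step{Step 2: a recursive inequality}
Let $f(\phi,\lambda)$ be the supremum of $\Prob(|S_A|>\lambda)$ over
all finite $A$ with $p(A)\le\phi$. We claim that
\begin{equation}\label{eq:recursion}
  f(\phi,\lambda)\le2f(\phi/2,0.9\lambda)
  +K_1f(\phi/2,\lambda/K_1)^2+Ce^{-\lambda/C},
\end{equation}
where $K_1\ge4$ depends only on $K$. We may assume that $\lambda\ge40$.
Translate the indices so that the sets $A^\pm=\{k\in A:\pm k>0\}$
satisfy $p(A^\pm)\le\phi/2$. Put $\delta=1/(2K)$ and, for $i\ge0$,
\[
  t_i=(1+\delta)^i\lambda/20,\qquad
  J_i^\pm=\{k\in A:t_i\le\pm k<t_{i+1}\},\qquad
  Y_i^\pm=S_{J_i^\pm}.
\]
Suppose that $|S_A|>\lambda$ while both $|S_{A^\pm}|\le0.9\lambda$.
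Then both $|S_{A^\pm}|>\lambda/10-1$, and therefore
\begin{equation}\label{eq:both}
  \Bigl|\sum_iY_i^+\Bigr|>\lambda/40\quad\text{and}\quad
  \Bigl|\sum_iY_i^-\Bigr|>\lambda/40 .
\end{equation}
It remains to bound the probability of \eqref{eq:both}.

Choose $Q=Q(K)$ with $(1+\delta)^{1-Q}\le\delta$. Condition (D2), with
$n=\delta t_i$, applies to $J_i^+$ and $\bigcup_{j\le i-Q}J_j^+$, and
likewise on the negative side. With $n=\delta t_{\max\{i,j\}}$ it
applies to $J_i^+$ and $J_j^-$. All these errors add up to some
$\ecal\le Ce^{-\lambda/C}$. Sort the variables $Y_i^\pm$ into $2Q$
classes according to the sign and to $i\bmod Q$. The joint law of each
class is within $\ecal$ of that of independent copies $Y_i^*$.

Let $u=\lambda/(400Q)$ and $q=f(\phi/2,u)+\ecal$, and assume first that
$q\le1/6$. In a given class, each subsum of the $Y_i^*$ exceeds $u$ in
modulus with probability at most $q$. By Etemadi's inequality
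\cite[Theorem~22.5]{Billingsley}, the probability that some partial sum
exceeds $3u$ in modulus is at most $3q$. This has two consequences.
First, $\Prob(\max|Y_i^*|>6u)\le3q$, so by independence
\[
  \sum_i\Prob(|Y_i^*|>6u)\le-\log(1-3q)\le6q .
\]
Second,
\[
  \Prob\Bigl(\Bigl|\sum_iY_i^*\Bigr|>10u,\ \max_i|Y_i^*|\le6u\Bigr)
  \le3q^2 .
\]
Indeed, on this event the first partial sum to exceed $3u$ in modulus
has modulus at most $9u$, so the sum of the remaining terms exceeds $u$
in modulus.

If \eqref{eq:both} holds, then on each side some class has a sum of
modulus greater than $10u$. Either one of these classes has all its
terms bounded by $6u$, or $|Y_i^+|>6u$ and $|Y_j^-|>6u$ for some $i,j$.
The probability of \eqref{eq:both} is therefore at most
\[
  2Q(3q^2+\ecal)+(6Qq)^2+\ecal .
\]
This bound is trivially true if $q>1/6$. Thus \eqref{eq:recursion}
holds with $K_1=400Q^2$.

\step{Step 3: solving the recursion}
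Put $g_m(t)=f(2^m,2^{m/2}t)$ and $b=0.9\sqrt2$. For $m\ge1$,
\begin{equation}\label{eq:g}
  g_m(t)\le2g_{m-1}(bt)+K_1g_{m-1}(t/K_1)^2+Ce^{-t/C}.
\end{equation}
Define $\gamma_1$ by $K_1^{\gamma_1}=2$, and let
$w_m(v)=v^{-3}(e^{-v^{\gamma_1}}+0.99^m)$. Since
$2b^{-3}<0.98\cdot0.99$, we have for $v\ge1$ that
\begin{equation}\label{eq:w}
  2w_{m-1}(bv)\le0.98\,w_m(v),\qquad
  w_{m-1}(v/K_1)^2\le3K_1^6w_m(v).
\end{equation}
Let $\varepsilon=1/(300K_1^7)$. We claim that, if $L=L(K,H)$ is large
enough,
\begin{equation}\label{eq:gm}
  g_m(Lv)\le\varepsilon w_m(v)\qquad(m\ge0,\ v\ge1).
\end{equation}
For $m=0$ this follows from \eqref{eq:third}. For $1\le v\le K_1$ it
follows from Chebyshev's bound $g_m(t)\le Ct^{-2}$. For $v>K_1$ we use
induction on $m$. By \eqref{eq:w}, the three terms in \eqref{eq:g} are
at most $0.98$, $0.01$ and $0.01$ times $\varepsilon w_m(v)$, the last
because $L$ is large.

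\step{Step 4: the maximum}
Let $\phi=p(A)>1$ and choose $m$ with $2^{m-2}<\phi\le2^{m-1}$. Discard
the indices with $p_k=0$, and put $P(k)=p(A\cap(-\infty,k])$. For
$0\le j<m$, divide $A$ into the $2^j$ pieces
\[
  \{k\in A:i2^{m-1-j}<P(k)\le(i+1)2^{m-1-j}\}.
\]
Each such piece $B$ has $p(B)\le2^{m-j}$. Let $u=2^{m/2}Lv$ with
$v\ge1$. By \eqref{eq:gm} and \eqref{eq:w}, the probability that
$|S_B|>0.9^ju$ for some $j$ and some piece $B$ of level $j$ is at most
\[
  \sum_{j<m}2^jg_{m-j}(Lb^jv)\le50\,\varepsilon w_m(v).
\]
Suppose that this does not happen. For integers $i$, the set
$\{k\in A:P(k)\le i\}$ is a disjoint union of at most one piece of each
level, so its centred sum is at most $10u$ in modulus. Every initial
segment of $A$ lies between two such sets whose masses differ by at
most $2$. Since $\zeta_k\ge0$, we get $Z_A\le10u+2$. Hence
\[
  \Prob(Z_A>t\sqrt\phi)\le
  Ct^{-3}\bigl(e^{-ct^{\gamma_1}}+\phi^{-1/100}\bigr)\qquad(t\ge1).
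\]
Integrating, we find for $\lambda=t\sqrt\phi$ and $t\ge1$ that
\[
  \E\bigl[Z_A^2\one_{\{Z_A>\lambda\}}\bigr]
  \le C\phi\,t^{-1}\bigl(e^{-ct^{\gamma_1}}+\phi^{-1/100}\bigr)
  \le C\phi\bigl(e^{-ct^{\gamma_1}}+\lambda^{-1/50}\bigr).
\]
The case $t=1$ gives $\E Z_A^2\le C\phi$, which covers $t<1$. We may
take $\gamma=\min\{\gamma_1/3,1/50\}$.
\end{proof}

\subsection{Proof of the dynamical theorem}

For a centre $y$ and an interval $I$ of times, let $\nu_{I,y}$ be the
law of $(\one_{B_k(y)}\circ T^k)_{k\in I}$ under $\mu$.

\begin{proof}[Proof of Theorem~\ref{thm:dynamical}]
Fix $G$ and $H$ as in Lemma~\ref{lem:typical}, and put
$\kappa=1+1/(2\gamma)$ with $\gamma=\gamma(K)$. Since $\kappa$ does not
depend on $G$, it suffices to prove \eqref{eq:main} almost everywhere
on $G$.

Define $n_1=K_0$, $\ell_i=\lfloor n_i/K_0\rfloor$, $n_{i+1}=n_i+\ell_i$
and $I_i=[n_i,n_{i+1})$. The $n_i$ grow geometrically, so there is a
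$Q$ with $\ell_{i+Q}\ge n_{i+1}$ for all $i$. We estimate separately
the contribution of the blocks $I_i$ with $i$ in each residue class
modulo $Q$. From now on, $i$ runs through one such class.

\step{Step 1: freezing the centre}
Choose $y_i\colon X\to G$ constant on the cells of $\qcal_{\ell_i}$,
with $y_i(x)$ in the cell of $x$ whenever that cell meets $G$. Put
$\varepsilon_i=e^{-\ell_i}$ and
\[
  \Pi_i(y,z)=\bigl(\one_{B_k(y)}(T^{k-n_i}z)\bigr)_{k\in I_i}.
\]
Call $(y,z)$ \emph{safe} if $|d(y,T^{k-n_i}z)-r_k(y)|>3\varepsilon_i$
for all $k\in I_i$. Let $y\in G$. By \eqref{eq:shadow}, outside a set
of $z$ of measure at most
\[
  \mu(X\setminus X_{\ell_i})+\ell_iH(4\varepsilon_i)^\alpha
  \le Ce^{-\eta\ell_i},
\]
the pair $(y,[z]_{\ell_i})$ is safe and
$\Pi_i(y,[z]_{\ell_i})=\Pi_i(y,z)$.

Put $z_i=[T^{n_i}x]_{\ell_i}$. Since $n_i\ge K_0\ell_i$, we may apply
\eqref{eq:beta}. It shows that $(y_i,z_i)$ is safe outside a set of $x$
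of measure $Ce^{-\eta\ell_i}$. It also shows that the law of
$\Pi_i(y_i,z_i)$ given $\qcal_{\ell_i}$ has expected distance at most
$Ce^{-\eta\ell_i}$ from $\nu_{I_i,y_i}$.

Suppose that $(y_i,z_i)$ is safe, $T^{n_i}x\in X_{\ell_i}$ and
$x\in X_{\ell_{i+Q}}$. For $k\in I_i$, the points $T^kx$ and
$T^k[x]_{\ell_{i+Q}}$ are then within $\varepsilon_i$ and
$2\varepsilon_i$, respectively, of $T^{k-n_i}z_i$. Hence
$\Pi_i(y_i,z_i)$ equals
\[
  \xi_i:=\Pi_i\bigl(y_i,T^{n_i}[x]_{\ell_{i+Q}}\bigr),
\]
which is $\qcal_{\ell_{i+Q}}$-measurable. If in addition $x\in G$, then
$d(x,y_i)\le\varepsilon_i$ and $|r_k(x)-r_k(y_i)|\le\varepsilon_i$, so
that $\xi_i=(\one_{B_k(x)}(T^kx))_{k\in I_i}$.

We apply Lemma~\ref{lem:coupling} along the residue class, with the
filtration generated by the partitions $\qcal_{\ell_{i+Q}}$. We obtain
adapted vectors $(\zeta_k)_{k\in I_i}$ whose law, given the past, is
exactly $\nu_{I_i,y_i}$. Almost surely on $G$, we have
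$\zeta_k=\one_{B_k(x)}(T^kx)$ for all large $k$. The conditional means
$p_k=\mu(B_k(y_i))$ satisfy
$|p_k-\mu(B_k(x))|\le H(2\varepsilon_i)^\alpha$ on $G$, and this is
summable over $k$. So it suffices to estimate the partial sums of
$\zeta_k-p_k$ in terms of those of $p_k$.

\step{Step 2: summing over the blocks}
Fix $j\ge2$. Let $A_i$ be the set of $k\in I_i$ with
$\sum_{k'\le k}p_{k'}\le2^j$, where $k'$ runs over the blocks of our
class. The set $A_i$ is determined by the past, and
$\sum_ip(A_i)\le2^j$. Put $\lambda=2^{j/2}(2\log j)^{1/(2\gamma)}$.
Lemma~\ref{lem:typical} and Theorem~\ref{thm:general} give
\[
  \E\bigl[Z_{A_i}^2\one_{\{Z_{A_i}>\lambda\}}\mid\text{past}\bigr]
  \le Cp(A_i)j^{-2}.
\]
Thus $Z_{A_i}\le\lambda$ for all $i$, except with probability
$Cj^{-2}$.

Consider the truncated sums $S_{A_i}\one_{\{Z_{A_i}\le\lambda\}}$. The
moduli of their conditional means add up to at most
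$C2^j/\lambda\le C\lambda$, and their conditional variances add up to
at most $C2^j\le C\lambda^2$. By Lemma~\ref{lem:martingale}(i), all
their partial sums are at most $C\lambda\log j$ in modulus, except with
probability $2j^{-2}$. An incomplete final block contributes at most
$Z_{A_i}$.

By the Borel--Cantelli lemma, the following holds almost surely for all
large $j$: if $\sum_{k\le n}p_k\le2^j$, then
$|\sum_{k\le n}(\zeta_k-p_k)|\le C2^{j/2}(\log j)^\kappa$. Adding up
the $Q$ classes gives \eqref{eq:main}, whether or not $\Phi$ is
bounded.
\end{proof}

\subsection{Proof of the law of the iterated logarithm}

Splitting into residue classes would lose the constant in
\eqref{eq:lil}. We use instead the classical method of long blocks and
short gaps, with gaps that depend on $x$.

\begin{proof}[Proof of Theorem~\ref{thm:lil}]
Points where $\Phi$ is bounded are covered by
Theorem~\ref{thm:dynamical}. Let $G$ be a non-empty compact set with
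properties (i)--(iii) of Lemma~\ref{lem:typical}, on which
$\Phi(n,\cdot)\to\infty$. When proving \eqref{eq:lil}, assume also that
$r_k\to0$ uniformly on $G$. Countably many such sets cover almost all
the points concerned. Write $x=\pi\omega$ and
$\fcal_n=\sigma(\omega_k:k\le n)$. Let $x_k^w$ be a point within
$Ce^{-\tau w}$ of $T^kx$ that depends only on
$\omega_{k-w},\dots,\omega_{k+w}$.

\step{Step 1: centres}
Fix $y_0\in G$. For $k\ge1$, consider the image under $\pi$ of the
cylinder given by $(\omega_n)_{|n|\le k/100}$. If it meets $G$, let
$y_k$ be a point of the intersection that depends only on the cylinder.
Otherwise let $y_k=y_{k-1}$. Then $y_k$ converges to some
$y_\infty\in G$, with $d(y_k,y_\infty)\le Ce^{-\tau k/100}$, and
$y_\infty=x$ if $x\in G$. Put
\[
  \chi_k=\one_{B_k(y_\infty)}(T^kx),\qquad p_k=\mu(B_k(y_k)),\qquad
  W(n)=1+\sum_{k\le n}p_k .
\]
Then $W(n)=\Phi(n,y_\infty)+O(1)\to\infty$. It suffices to prove the
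assertions for $\sum_{k\le n}(\chi_k-p_k)$, with $W(n)$ in place of
$\Phi$. Approximating $T^kx$ by $x_k^{\lfloor k/4\rfloor}$, and using
Assumption~\ref{as:coding} and $h(y_k)\le H$, we obtain
\begin{equation}\label{eq:condmean}
  \E[\chi_k\mid\fcal_{k/2}]\le p_k+Ce^{-\eta k}.
\end{equation}

\step{Step 2: gaps}
Give the time $k$ the weight $p_kW(k)^{-2/5}$. Let $\Gamma$ be the
union of the following integer intervals:
\begin{itemize}
\item $[1,n_0]$, where $n_0$ is a large constant;
\item $[q_j,q_j+(\log j)^2]$ for $j\ge2$, where
  $q_j=\min\{n:W(n)\ge j^3\}$;
\item for each $j\ge1$, the first interval of least weight among the
  intervals of $j$ integers in $[2^j,2^{j+1})$.
\end{itemize}
An interval of the second kind has weight $O(j^{-6/5}(\log j)^2)$. The
weight of $[1,2^{j+1})$ is $O(2^{3j/5})$, so an interval of the third
kind has weight $O(j2^{-2j/5})$. Thus the weight of $\Gamma$ is bounded
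by a constant. Whether $k\in\Gamma$ is determined by
$p_1,\dots,p_{2k}$, hence by $\fcal_{k/50}$. By \eqref{eq:condmean},
the series $\sum_{k\in\Gamma}\chi_kW(k)^{-2/5}$ has finite expectation.
Therefore, almost surely,
\begin{equation}\label{eq:gaps}
  \sum_{k\in\Gamma,\ k\le n}(\chi_k+p_k)=O(W(n)^{2/5}).
\end{equation}

Let $I_i=[a_i,b_i]$ be the successive components of
$\mathbb N\setminus\Gamma$, and let $g_i$ be the length of the gap
preceding $I_i$. Each gap contains one of the intervals above, so
$\sum_ie^{-\eta g_i}\le C(\eta)$ for every $\eta>0$. The intervals of
the third kind ensure that $b_i<4a_i$. The intervals of the second and
third kinds cover $O(\sqrt n)$ points of $[1,n]$, so $a_{i+1}\le5a_i$
if $n_0$ is large.

\step{Step 3: coupling}
Put $m_i=a_i-\lceil g_i/2\rceil\ge a_i/2$ and $W_i=W(b_i)$. The data
$m_i$, $I_i$, $m_{i+1}$, $W_i$ and $y=y_{a_i}$ are determined by
$(\omega_n)_{n\le a_i/10}$. Hence $m_i$ is a stopping time, and these
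data are $\fcal_{m_i}$-measurable. For $k\in I_i$, let
$w_k=\lfloor\frac12\min\{k-m_i,m_{i+1}-k\}\rfloor$, and put
\[
  \xi_i=\bigl(\one_{B_k(y)}(x_k^{w_k})\bigr)_{k\in I_i}.
\]
Call the block \emph{safe} if
$|d(y,x_k^{w_k})-r_k(y)|>C_1e^{-\tau w_k/200}$ for all $k\in I_i$,
where $C_1$ is a large constant. Since $w_k\le2a_i$, on a safe block
$\xi_i$ equals both $(\one_{B_k(y)}(T^kx))_{k\in I_i}$ and
$(\chi_k)_{k\in I_i}$.

For fixed values of the data, the unconditional probability that the
block is unsafe is at most
\[
  C\sum_{k\in I_i}e^{-\alpha\tau w_k/200}
  \le C(e^{-\eta g_i}+e^{-\eta g_{i+1}}).
\]
For fixed data, safety and $\xi_i$ depend only on those $\omega_n$ with
$m_i+g_i/4\le n\le m_{i+1}$. Conditioning on $\fcal_{m_i}$ therefore
changes their joint law by at most $Ce^{-\tau g_i/4}$. All these errors
have bounded sum. Lemma~\ref{lem:coupling} now gives adapted vectors,
with conditional laws $\nu_{I_i,y_{a_i}}$, that almost surely equal
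$(\chi_k)_{k\in I_i}$ for all large $i$.

\step{Step 4: conclusion}
Let $\phi_i$, $Y_i$ and $Z_i$ be the mass, the centred sum and the
maximal centred sum of the $i$th vector, as in
Theorem~\ref{thm:general}. The differences $|\mu(B_k(y_{a_i}))-p_k|$,
for $k\in I_i$ and $i\geq 1$, have bounded sum. No block contains a
point $q_j$, so $\phi_i\le CW_i^{2/3}$. Together with \eqref{eq:gaps},
this gives $W_{i-1}\sim W_i\sim\sum_{i'\le i}\phi_{i'}$.

Fix $\theta$ with $\max\{2/5,1/(2+\gamma)\}<\theta<1/2$. By
Theorem~\ref{thm:general},
\[
  \E\bigl[Z_i^2\one_{\{Z_i>W_i^\theta\}}\mid\text{past}\bigr]
  \le C\phi_iW_i^{-\theta\gamma}.
\]
Moreover $\sum_i\phi_iW_i^{-\theta(2+\gamma)}\le C$. It follows that
almost surely $Z_i\le W_i^\theta$ for all large $i$, and that the
conditional means of the first $i$ variables
$Y_{i'}\one_{\{Z_{i'}\le W_{i'}^\theta\}}$ add up to $O(W_i^\theta)$.
Subtracting these means gives martingale differences $Y_i'$ with
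$|Y_i'|\le2W_i^\theta$. For $b_{i-1}<n\le b_i$ we then have
\[
  \sum_{k\le n}(\chi_k-p_k)=\sum_{i'\le i}Y_{i'}'+O(W_i^\theta).
\]
The conditional variance of $Y_i'$ is at most $C\phi_i$. Apply
Lemma~\ref{lem:martingale}(i) to the terms with $W_i\le2^j$, with
$t=C\sqrt{2^j\log j}$, and then the Borel--Cantelli lemma. This gives
\eqref{eq:main} with $\kappa=1/2$.

Suppose finally that $r_k\to0$ uniformly on $G$. In the conditional
variance of $Y_i$, the diagonal terms contribute $(1+o(1))\phi_i$. The
pairs at any fixed distance $l\ge1$ contribute $o(\phi_i)$, by
Lemma~\ref{lem:typical}(iii). By (D1), those at distance greater than
$l$ contribute at most $Ce^{-l/H}\phi_i$. Truncation changes the
variance by $o(\phi_i)$. Hence $V_i\sim W_i$, and
Lemma~\ref{lem:martingale}(ii), applied to $\pm Y_i'$, gives
\eqref{eq:lil}.
\end{proof}

\subsection{Proof that the exponent is not universal}

We build a process in which many blocks are occasionally biased in the
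same direction, although no four of them reveal this. Hierarchical
constructions with limited independence were used by Bradley and Pruss
\cite{BP} to defeat the central limit theorem. The use of random
polynomials is due to Joffe \cite{Joffe}.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Fix a power of two $m\ge64$ with $\frac12\log_{16}(m/35)>\kappa$. Each
stage of the construction consists of an integer $R$ and a stationary
process $(\xi_k)_{k\in\mathbb Z}$ with law $\nu$. The process is
\emph{$R$-dependent}, meaning that sets of coordinates at distance at
least $R$ are independent. Each $\xi_k$ has a component
$\omega_k\in\{\pm1\}$. We start from independent fair signs and $R=1$.
Each step will have the following property.
\begin{enumerate}
\item[($*$)] The law of $\omega$ on any union of four intervals of
  length at most $R$ is left unchanged.
\end{enumerate}
In particular, the signs remain fair and $4$-wise independent. We keep
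track of an event $A$ that depends on the coordinates in $[0,R)$, a
number $p\le\nu(A)$ such that $1/p\ge m$ is a power of two, and the
\emph{drift}
\[
  \Delta=\sum_{k\in\mathbb Z}\E[\omega_k\mid A]
  =\sum_{-R\le k<2R}\E[\omega_k\mid A].
\]

\step{Restarting}
Keep the process, and put $R'=100R$, $S=\sum_{0\le k<R'}\omega_k$ and
$A'=\{S>0\}$. We have $\E S=0$, $\E S^2=R'$ and $\E S^4\le3R'^2$.
H\"older's inequality gives $\E[S\one_{A'}]\ge\sqrt{R'/12}$, and hence
$\nu(A')\ge1/12$. At most $2R$ other signs are correlated with $A'$,
and their sum has $L^2$ norm at most $\sqrt{2R}$. So we may take
$p'=1/m$, and $\Delta'\ge\sqrt{R'}/7$.

\step{Amplifying}
Put $f_1=\one_A/\nu(A)$ and $f_0=(1-pf_1)/(1-p)$. These are probability
densities with respect to $\nu$, and
\begin{equation}\label{eq:average}
  pf_1+(1-p)f_0=1 .
\end{equation}
Let $L=5mR$. For $t\in\mathbb Z$, take independent uniform variables
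$\theta_t\in[0,1]$ and independent uniformly random polynomials $P_t$
of degree at most $3$ over the field with $1/p$ elements. Fix distinct
elements $e_0,\dots,e_{m-1}$ of this field. Call $t$ a \emph{marker} if
$\theta_t>\theta_{t'}$ whenever $0<|t-t'|\le L$. For each marker $t$
and each $0\le i<m$, give the site $u=t+5Ri$ the label
$U_u=\one_{\{P_t(e_i)=0\}}$. Labelled sites are at least $5R$ apart.
Given the markers, any four labels are independent, and each equals $1$
with probability $p$.

Given $(\theta,P)$, let $\xi$ have the law
\[
  \prod_{u\text{ labelled}}f_{U_u}\bigl((\xi_{u+k})_k\bigr)\diff\nu(\xi).
\]
Here the marginal on a finite set $J$ is defined by keeping only the
factors with $\dist([u,u+R),J)<R$. By $R$-dependence any further factor
integrates to $1$, so these marginals are consistent. The new process
is $(\xi_k,\theta_k,P_k)_k$, and it is stationary.

An interval of length at most $R$ involves at most one factor, so
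\eqref{eq:average} gives ($*$). Given $(\theta,P)$, the restrictions of
$\xi$ to sets at distance at least $5R$ are independent. The
conditional law on $J$ depends only on the $(\theta_t,P_t)$ within
distance $3L$ of $J$. Hence the new process is $7L$-dependent.

Let $A'$ be the event that there is a marker $t\in[L,2L)$ with $P_t=0$.
There is at most one marker in this interval, so $A'$ has probability
$p^4L/(2L+1)\ge p^4/4$. Given $A'$ and the markers, the $m$ sites of
$t$ have label $1$, while every other label still has mean $p$. Each
$\omega_k$ involves at most one factor, so the new drift is $m\Delta$.
In summary,
\[
  (R',p',\Delta')=(35mR,\ p^4/4,\ m\Delta).
\]

\step{The limit process}
For $i=3,4,\dots$, restart once and then amplify
$s_i=\lfloor\log_{16}\log i\rfloor$ times. The values at the end of
round $i$ satisfy
\[
  p_i\ge(2m)^{-4^{s_i}}\ge(2m)^{-\sqrt{\log i}},\qquad
  \frac{\Delta_i}{\sqrt{R_i}}\ge\frac17\Bigl(\frac m{35}\Bigr)^{s_i/2},
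  \qquad \log R_i\le Ci^2 .
\]
Thus $\sum p_i^2=\infty$ and, by the choice of $m$,
\begin{equation}\label{eq:drift}
  \frac{\Delta_i}{\sqrt{R_i}\,(\log\log R_i)^\kappa}\to\infty .
\end{equation}
By ($*$), the laws of $\omega$ converge to a stationary law. Put
$K=35m$. Under the limit law, up to four intervals of length at most
$n$, at mutual distances at least $Kn$, carry independent signs. To see
this, look at the first stage with $R\ge n$, where $R\le Kn$.

At the end of round $i$, the sum $S$ of the signs over one of three
intervals of length $R_i$ has $\E[S\mid A]\ge\Delta_i/3$. Hence
$\E[S\one_{\{S\ge\Delta_i/6\}}]\ge p_i\Delta_i/6$. Since $\E S^2=R_i$,
the Cauchy--Schwarz inequality gives $\Prob(S\ge\Delta_i/6)\ge cp_i^2$.
By ($*$) and stationarity, the same bound holds under the limit law for
the sum over $[2KR_i,(2K+1)R_i)$. Since $R_{i+1}\ge100R_i$, these
events are pairwise independent. So almost surely infinitely many of
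them occur. By \eqref{eq:drift}, almost surely
\begin{equation}\label{eq:signs}
  \limsup_{n\to\infty}
  \frac{|\omega_1+\dots+\omega_n|}{n^{1/2}(\log\log n)^\kappa}=\infty .
\end{equation}

\step{The measure}
Take fair bits $\beta_k\in\{0,1\}$, independent of each other and of
$\omega$. Let $\mu$ be the law of
\[
  x=\sum_{k\ge0}\bigl(\tfrac52(1-\omega_k)+\beta_k\bigr)10^{-k-1}.
\]
It is $T$-invariant. Decimal intervals of length $10^{-n}$ have measure
at most $2^{-n}$, which gives Assumptions~\ref{as:frostman} and
\ref{as:annuli}. Approximating observables by functions of the first
$\lfloor\min\{k,l\}/(K+1)\rfloor$ digits gives the first half of
$3$-fold decorrelation, and hence Assumption~\ref{as:doc}. The second
half follows for small $\sigma$ from Assumption~\ref{as:doc}, because
$\lipnorm{\varphi_1\cdot\varphi_2\circ T^k}\le C10^k$.

Finally, $x\in[0,1/6]$ if $\omega_0=1$, and $x\in[1/2,2/3]$ otherwise.
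So $\mu(B(x,1/4))=1/2$ and
$\one_{B(x,1/4)}(T^kx)=(1+\omega_0\omega_k)/2$. The theorem follows
from \eqref{eq:signs}.
\end{proof}

\subsection{Proof of the theorem for measurable maps}

Here we bound short returns in forward time by a second moment in
backward time, and conversely. The two bounds close up.

\begin{proof}[Proof of Theorem~\ref{thm:measurable}]
Under our hypotheses, Lemmas~2 and~3 of \cite{PRS} give
$|\mu(E_k)-M_k|\le Ce^{-\eta k}$ and, for $j<k$,
\begin{equation}\label{eq:PRS}
  \cov(\one_{E_j},\one_{E_k})\le C\mu(E_k)e^{-\eta j}+Ce^{-\eta(k-j)}.
\end{equation}
(Their Lemma~3 is \eqref{eq:PRS} for $j\le\sigma(k-j)$. For other $j$,
use the bound $C(e^{-\eta j}+e^{-\eta(k-j)})$ of their Lemma~2.)
Replacing $M_k$ by $\max\{M_k,k^{-2}\}$ changes $\Phi$, and almost
surely $N$, by $O(1)$. So we assume that $M_k\ge k^{-2}$, and we
consider only large $k$. Pass to the natural extension, and write
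$(x_n)_{n\in\mathbb Z}$ for the orbit. Then $E_k=\{x_k\in B_k(x_0)\}$
and $T^kE_k=\{x_0\in B_k(x_{-k})\}$.

We first show that, for $j<k$,
\begin{equation}\label{eq:twosided}
  \mu(E_j\cap E_k)+\mu(T^jE_j\cap T^kE_k)
  \le C\bigl(M_jM_k+e^{-\eta j}+e^{-\eta(k-j)}\bigr).
\end{equation}
The first term is covered by \eqref{eq:PRS}. For the second, we use
that $\mu\{u:w\in B_k(u)\}\le CM_k$ for every $w$, a version of a lemma
of Stone \cite{Stone}. Indeed, by the Besicovitch theorem, the points
$u\in\supp\mu\setminus\{w\}$ of this set are covered with bounded
overlap by some of the closed balls
$\overline B(u,d(u,w))\subset B_k(u)$. These balls all contain $w$, so
their number is bounded. It follows that
$Y=\{(u,v,w):w\in B_k(u)\cap B_j(v)\}$ has $\mu^3(Y)\le CM_jM_k$. Since
$h$ is bounded,
$\mu^3(Y^{3\varepsilon})\le CM_jM_k+C\varepsilon^\alpha$. Now
\eqref{eq:twosided} follows from Lemma~\ref{lem:cover}(ii) with
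$\varepsilon=e^{-c\min\{j,k-j\}}$ and $c$ small. We fix $\eta$ so that
both \eqref{eq:PRS} and \eqref{eq:twosided} hold.

Put $\rho_k=M_k^{1/(2D)}$ and $E_k'=E_k\cap\{r_k(x_0)\le\rho_k\}$. By
Lemma~\ref{lem:cover}(i), $\mu\{r_k>\rho_k/2\}\le CM_k^{1/2}$.
Lemma~\ref{lem:cover}(ii) with $\varepsilon=e^{-ck}$ then gives
\begin{equation}\label{eq:prime}
  \mu(E_k\setminus E_k')\le CM_k^{3/2}.
\end{equation}

For $j\ne k$ write $M=\max\{M_j,M_k\}$, and call the pair \emph{close}
if $M\le e^{-\eta|j-k|/2}$. For other pairs,
\begin{equation}\label{eq:far}
  e^{-\eta|j-k|}\le Me^{-\eta|j-k|/2}.
\end{equation}
For close pairs, $\rho_j+\rho_k\le2e^{-\beta|j-k|}$ with
$\beta=\eta/(4D)$. By Lemma~\ref{lem:cover}(iii), the function
\[
  g=\#\{l\ne0:d(x_0,x_l)\le2e^{-\beta|l|}\}
\]
belongs to $L^2$. For an interval $I$, put
$N^+=\sum_{k\in I}\one_{E_k'}$ and $N^-=\sum_{k\in I}\one_{T^kE_k'}$.
Summing over close pairs in $I$, and using the triangle inequality and
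invariance, we get
\begin{align}
  \sum_{\text{close}}\mu(E_j'\cap E_k')
  &\le\sum_{k\in I}\int_{E_k'}g\circ T^k\diff\mu=\int gN^-\diff\mu,
  \label{eq:close}\\
  \sum_{\text{close}}\mu(T^jE_j'\cap T^kE_k')
  &\le\sum_{k\in I}\int_{T^kE_k'}g\circ T^{-k}\diff\mu
  =\int gN^+\diff\mu.\notag
\end{align}
Suppose that $I\subset[n,e^{\eta n/2}]$ for some $n$. Let
$\phi=\sum_{k\in I}M_k$ and $a=\max\|N^\pm\|_{L^2}$. Using
\eqref{eq:twosided} and \eqref{eq:far} for the pairs that are not
close, we find that $a^2\le C(\phi+1)^2+\|g\|_{L^2}\,a$. Hence
$a\le C(\phi+1)$.

Now put $\phi_k=\mu(E_k)+M_k+\int_{E_k'}g\circ T^k\diff\mu$. Apart from
a bounded initial segment, $[1,n]$ is a disjoint union of $O(\log^*n)$
intervals $I$ as above. Therefore $\sum_{k\le n}\phi_k\le C\Psi(n)$.

For an arbitrary interval $I$, the variance of
$\sum_{k\in I}\one_{E_k}$ is at most $C\sum_{k\in I}\phi_k$. For pairs
that are not close, this follows from \eqref{eq:PRS} and
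\eqref{eq:far}. For close pairs it follows from \eqref{eq:close} and
\eqref{eq:prime}, since each $k$ lies in $O(\log(1/M_k))$ close pairs.
By the G\'al--Koksma lemma \cite[Lemma~1.5]{Harman}, such a variance
bound implies that almost surely
$\sum_{k\le n}(\one_{E_k}-\mu(E_k))=O(v^{1/2}(\log v)^{3/2+\varepsilon})$,
where $v=2+\sum_{k\le n}\phi_k$. This proves the theorem.
\end{proof}

\section{Proof of Lemmas \ref{lem:cover}--\ref{lem:coupling}}
\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Cover $X$ by $C\varepsilon^{-D}$ sets of diameter less than
$\varepsilon$. Each one that meets the set in (i) has measure at most
$t$, which proves (i).

For (ii), let $\{x_i\}$ be a maximal $\varepsilon$-separated subset of
$X$. Choose $\varphi_i$ with
$\one_{B(x_i,\varepsilon)}\le\varphi_i\le\one_{B(x_i,2\varepsilon)}$
and $\lipnorm{\varphi_i}\le2/\varepsilon$. Sum
$\varphi_i\otimes\varphi_j$ over the pairs for which
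$B(x_i,\varepsilon)\times B(x_j,\varepsilon)$ meets $Y$. By bounded
overlap, the sum lies between $\one_Y$ and $C\one_{Y^{3\varepsilon}}$.
Now apply decay of correlations to each of the $O(\varepsilon^{-2D})$
terms. The proof for triples is the same.

For (iii) we may assume that $\beta$ is small. Apply (ii) with
$\varepsilon=e^{-\beta l}$ and $Y=\{(u,v):d(u,v)\le2\varepsilon\}$, for
which $\mu^2(Y^{3\varepsilon})\le C\varepsilon^s$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:partition}]
Embed $X$ in some $\mathbb R^q$ so that
$d(x,y)\le|x-y|_\infty\le Cd(x,y)$. For $u\in[0,1]^q$, let
$\mathcal P_n$ be the partition into the half-open cubes of the grid
$u+3^{-n}\mathbb Z^q$. These partitions are nested. Let $O_n$ be the
set of points within $e^{-3n}$ of a face of one of the cubes. The
average of $\mu(O_n)$ over $u$ is at most $2q3^ne^{-3n}$. So we can fix
$u$ with $\sum e^n\mu(O_n)<\infty$.

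For a cube $P$, put
$\varphi_P=\min\{1,e^{3n}\dist(\cdot,\mathbb R^q\setminus P)\}$. Then
$\varphi_P\le\one_P$ and $\sum_P(\one_P-\varphi_P)\le\one_{O_n}$. At
most $C3^{qn}$ cubes meet $X$, so
\[
  \sum_{P,P'\in\mathcal P_n}|\mu(P\cap T^{-m}P')-\mu(P)\mu(P')|
  \le4\mu(O_n)+C3^{2qn}e^{6n}e^{-\tau m}.
\]
This is at most $Ce^{-n}$ if $m/n$ is large enough. Let $\qcal_n$ be
the restriction of $\mathcal P_{\Lambda n}$ to $X$. Let $[z]_n$ be a
fixed point of the cell of $z$, chosen in $X_n$ if possible. Then
\eqref{eq:shadow} is Assumption~\ref{as:lip}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:typical}]
We prove the estimates for almost every $y$, with constants $C(y)$ that
depend measurably on $y$. The lemma then follows from Egorov's theorem
and inner regularity.

We begin with (D1). Let $B$ and $B'$ be balls centred at $y$ with radii
at most $r_*$. Let $r$ be the larger radius and $p=\mu(B(y,r))$.
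Approximate the two indicators by Lipschitz functions that differ from
them only on annuli of width $e^{-\tau l/3}$. This gives
\[
  |\cov(\one_B,\one_{B'}\circ T^l)|\le C(y)e^{-2\eta_1l},\qquad
  \eta_1=\min\{\alpha,1\}\tau/6 .
\]
If $p\ge e^{-\eta_1l}$, this is at most $C(y)pe^{-\eta_1l}$, as
required.

Suppose that $p<e^{-\eta_1l}$. Then $\mu(B)\mu(B')\le pe^{-\eta_1l}$,
and it remains to bound $\mu(B\cap T^{-l}B')$. By
Lemma~\ref{lem:cover}(i) and the Borel--Cantelli lemma, almost every
$y$ satisfies $\rho^{D+1}\le C(y)\mu(B(y,\rho))$ for all $\rho\le r_*$.
With $\beta=\eta_1/(D+2)$, it follows that $r\le e^{-\beta l}$ once
$l\ge C(y)$. Then
\[
  B\cap T^{-l}B'\subset B(y,r)\cap F_l .
\]
By Lemma~\ref{lem:cover}(iii), the function
$g=\sum_le^{\eta_2l}\one_{F_l}$ is integrable for some $\eta_2>0$. By
the differentiation theorem, for almost every $y$ its averages over the
balls centred at $y$ are bounded. Hence
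\[
  \mu(B\cap T^{-l}B')\le e^{-\eta_2l}\int_{B(y,r)}g\diff\mu
  \le C(y)pe^{-\eta_2l}.
\]
For $l<C(y)$ we bound the covariance by $p$. This proves (D1).

Condition (D2) is trivial for $n<1$. For $n\geq 1$, let
$n'=\lceil n\rceil\le2n$. By invariance we may assume that
$\min A=0$ and that $m=\min B\ge Kn\ge K_0n'$. By \eqref{eq:shadow},
the vector $(\one_{B(y,\rho_k)}(T^kz))_{k\in A}$ is unchanged when $z$
is replaced by $[z]_{n'}$, except on a set of measure at most
\[
  \mu(X\setminus X_{n'})+(n'+1)h(y)e^{-\alpha n'}.
\]
In the same way, and with the same error, the vector indexed by $B$ is
a function of $[T^mz]_{n'}$. Now (D2) follows from \eqref{eq:beta}.

Finally we prove (iii). A point of period $l$ lies in $F_{jl}$ for
every $j$, so periodic points have measure zero. Hence almost every $y$
is a density point of $\{z:d(z,T^lz)>1/j\}$ for some $j$. This set is
disjoint from $B(y,r)\cap T^{-l}B(y,r)$ when $2r<1/j$.
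\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coupling}]
This is the maximal coupling. Let $\nu_i'$ be the law of $\xi_i$ given
$\fcal_{i-1}$. Using $U_i$, set $\xi_i^*=\xi_i$ with probability
$\min\{1,\nu_i(\xi_i)/\nu_i'(\xi_i)\}$. Otherwise draw $\xi_i^*$ from
the normalisation of $(\nu_i-\nu_i')^+$. Then $\xi_i^*$ has conditional
law $\nu_i$, and $\sum_i\Prob(\xi_i^*\ne\xi_i)<\infty$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Thin annuli on surfaces}

Uniformly thin annuli follow from the Frostman property when $s>D-1$,
see \cite{ARS}. On a surface, any $s>0$ suffices if only typical
centres are required, because three points determine a circle. Related
results on the measure of annuli are found in \cite{BuS}.

\begin{lemma}\label{lem:surface}
If $D\le2$, then Assumption~\ref{as:frostman} implies
Assumption~\ref{as:annuli}.
\end{lemma}

\begin{proof}
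If $D=1$, an annulus consists of at most two intervals. Let $D=2$, and
let $r_*$ be small compared with the injectivity radius. Write $C_0$
for the Frostman constant. For small $\varepsilon$, put
$\delta=\varepsilon^\beta$ with $\beta=s/(20+12s)$. Let $Y_\varepsilon$
be the set of $y$ for which some annulus
$\{z:|d(y,z)-r|\le\varepsilon\}$ with $r\le r_*$ has measure greater
than $4C_0\delta^s$.

Say that $y$ \emph{fits} $(z_1,z_2,z_3)$ if the four points are at
mutual distances at least $\delta$, and there is an $r\le r_*$ with
$|d(y,z_i)-r|\le\varepsilon$ for $i=1,2,3$. Choosing the $z_i$ one at a
time, we see that each $y\in Y_\varepsilon$ fits a set of triples of
$\mu^3$-measure at least $(C_0\delta^s)^3$.

Now fix a triple, let $\Sigma$ be the set of $y$ that fit it, and put
\[
  F(y)=\bigl(d(y,z_1)-d(y,z_2),\ d(y,z_1)-d(y,z_3)\bigr).
\]
Then $|F|\le4\varepsilon$ on $\Sigma$. At $y\in\Sigma$, the gradients
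$u_i$ of $d(\cdot,z_i)$ are unit vectors, and
$z_i=\exp_y(-d(y,z_i)u_i)$. Since $\varepsilon$ is much smaller than
$\delta$, it follows that $|u_i-u_j|\ge c\delta$ for $i\ne j$. The
modulus of the Jacobian of $F$ at $y$ is twice the area of the triangle
$u_1u_2u_3$, that is,
\[
  \tfrac12|u_1-u_2|\,|u_2-u_3|\,|u_3-u_1|\ge c\delta^3 .
\]
On $B(y,\delta/2)$, the first derivatives of $F$ are bounded and the
second derivatives are $O(1/\delta)$. So if $y'\in\Sigma$ and
$d(y,y')\le\delta^5$, Taylor's formula gives
$8\varepsilon\ge|F(y)-F(y')|\ge c\delta^3d(y,y')$. Covering $X$ by
$C\delta^{-10}$ sets of diameter $\delta^5$, we obtain
$\mu(\Sigma)\le C\delta^{-10}(\varepsilon\delta^{-3})^s$.

By Fubini's theorem,
$\mu(Y_\varepsilon)\le C\delta^{-10-6s}\varepsilon^s=C\varepsilon^{s/2}$.
The Borel--Cantelli lemma along $\varepsilon=2^{-n}$ gives
Assumption~\ref{as:annuli} with $\alpha=\beta s$.
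\end{proof}

\subsection{Maps preserving an absolutely continuous measure}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
Take $r_*$ larger than the diameter of $X$. An annulus of width
$2\varepsilon$ around $y$ lies in the image under $\exp_y$ of a
Euclidean annulus of the same width, so its volume is $O(\varepsilon)$.
By H\"older's inequality, its measure is $O(\varepsilon^{1-1/p})$. This
gives Assumptions~\ref{as:frostman} and \ref{as:annuli}.
Assumption~\ref{as:lip} holds by Remark~\ref{rem:lip}, and
Theorem~\ref{thm:dynamical} applies.
\end{proof}

\subsection{Hyperbolic and expanding maps preserving a Gibbs measure}

\begin{proof}[Proof of Proposition~\ref{prop:gibbs}]
Let $X$ be the basic set, the manifold or the interval, respectively.
In case (2), the map is topologically mixing and the volume is a Gibbs
measure \cite[Chapter~4]{Bowen}. In all three cases, a Markov partition
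represents the system as a H\"older factor of a Gibbs measure on a
mixing subshift of finite type. Such measures are exponentially
$\psi$-mixing, by the proof of \cite[Proposition~1.14]{Bowen}. This
gives Assumption~\ref{as:coding}. Assumption~\ref{as:doc} follows on
approximating observables by functions of finitely many symbols.

Cylinders of length $n$ have exponentially small measure. In case (3)
they are intervals of length at least $(\sup|T'|)^{-n}$, which gives
Assumption~\ref{as:frostman}. In cases (1) and (2), a ball of radius
$e^{-Cn}$ lies in a Bowen ball of order $n$ and fixed small radius. By
the Gibbs property, the measure of this Bowen ball is comparable to
that of a cylinder of length $n$. So Assumption~\ref{as:frostman} holds
here too.

Assumption~\ref{as:lip} follows from Remark~\ref{rem:lip}, where in
case (3) the set $\mathcal S$ consists of the endpoints of the
branches. Assumption~\ref{as:annuli} follows from
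Lemma~\ref{lem:surface} in cases (1) and (3), and from the previous
proof in case (2). Finally, $M_k\to0$ implies that $r_k\to0$ on
$\supp\mu$. Theorem~\ref{thm:lil} now gives the result.
\end{proof}

\end{document}
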